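\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\e}{\varepsilon}

\begin{document}
\begin{center}
{\Large\textbf{Global Well-posedness of the Stochastic\\[1mm] Degasperis-Procesi Equation in the Energy Space}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the stochastic Degasperis-Procesi equation on $\R$ with additive noise is globally well posed in $L^2(\R)$. The noise may be any $L^2(\R)$-valued Wiener process, with no spatial regularity, plus an adapted process that is Lipschitz in space. Every initial condition in $L^2(\R)$ gives a unique entropy solution, which has continuous paths in $L^2(\R)$ and depends continuously on the initial condition. This removes the extra integrability from the existence theorem of Arruda, Chemetov and Cipriano, and settles the uniqueness problem that they left open.
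\end{abstract}

\section{Introduction}

The Degasperis-Procesi (DP) equation \cite{DP},
\[
\partial_tu-\partial^3_{txx}u+4u\partial_xu=3\partial_xu\,\partial^2_{xx}u+u\partial^3_{xxx}u,
\]
is a model for shallow water waves. Inverting $1-\partial^2_{xx}$ turns it into a Burgers equation coupled to an elliptic equation:
\begin{equation}\label{DP}
\partial_tu+u\partial_xu+\partial_x\p=0,\qquad (1-\partial^2_{xx})\p=\tfrac32u^2 .
\end{equation}

The equation is integrable and has peakon solutions \cite{DHH}. Strong solutions exist locally in $H^s(\R)$, $s>3/2$, and may break \cite{Yin}; the collision of a peakon and an antipeakon creates a shock \cite{L}. Coclite and Karlsen \cite{CK06} proved that entropy solutions are well posed for data in $L^1\cap BV$, and obtained existence for data in $L^2\cap L^4$. Further uniqueness results for bounded solutions are in \cite{CK07,CKK}. The natural space for \eqref{DP} is $L^2(\R)$, because its energy is equivalent to the squared $L^2$ norm. For Burgers equations with a \emph{linear} nonlocal source, existence in $L^2$ and partial uniqueness results are known \cite{BN,FN}. They do not cover the quadratic source in \eqref{DP}.

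The stochastic Degasperis-Procesi (SDP) equation was studied in $H^s(\R)$, $s>3/2$, by Chen and Gao \cite{CG}, with a linear multiplicative noise. Our subject is the additive model
\begin{equation}\label{SDP}
du=-(u\partial_xu+\partial_x\p)\,dt+d\W_t,\qquad (1-\partial^2_{xx})\p=\tfrac32u^2,\qquad u(0)=u_0 .
\end{equation}
The closest earlier work is that of Arruda, Chemetov and Cipriano \cite{ACC}. They construct a pathwise entropy solution of \eqref{SDP} when, for some $q>2$,
\begin{equation}\label{old}
u_0\in L^2\cap L^q,\qquad \W\in C([0,T];L^2\cap L^q),\qquad \partial_x\W\in L^2(0,T;L^\infty).
\end{equation}
Their solution comes from a measurable selection, and they state pathwise uniqueness as an open problem. For multiplicative noise, Chemetov and Cipriano \cite{CC} obtain martingale solutions under the same condition on $u_0$.

We prove existence, uniqueness and continuous dependence for \eqref{SDP} at the endpoint $q=2$. Uniqueness holds in the whole solution class of \cite{ACC}. We have not found this result in the literature even for $\W=0$. We also allow $\W$ to be an arbitrary Wiener process in $L^2(\R)$, for example $g(x)\beta(t)$ with $g$ discontinuous and unbounded. For such noise the uniqueness theories for stochastic conservation laws in \cite{EKMS,DV} do not apply even to the Burgers equation, since they require regularity in space.

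The proof has three ingredients. The first is a $B^{1/3}_{3,\infty}$ estimate that uses only the energy. It is a stochastic form of the modified K\'arm\'an-Howarth-Monin identity of Goldman, Josien and Otto \cite{GJO}; see also \cite{GP}. The second, and main, ingredient replaces the doubling of variables. If $E$ is a primitive of the difference of two solutions, one of them mollified, we estimate
\[
\int_\R\frac{e^{\lambda E}}{\cosh(x/2)}\Big(\kappa^2+\frac12(\partial_xE)^2\Big)dx
\]
for large $\lambda$ and small $\kappa$. The idea that a single entropy yields comparison for the primitives is due to Panov \cite{Pa} and De Lellis, Otto and Westdickenberg \cite{DOW}, and was made quantitative by Lamy and Otto \cite{LO}. The exponential weight makes it compatible with the It\^o formula, at the cost of no derivative of the noise. The third ingredient is Yudovich's argument \cite{Yu}, which controls the nonlocal term without an $L^\infty$ bound.

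Section 2 contains the definitions and the main results. Section 3 treats the regularized problem and its a priori estimates. In Section 4 we prove the comparison estimate and pass to the limit.

\section{Formulation of the problem}

Fix $T>0$ and put $\R_T=(0,T)\times\R$. We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R)$, $(\cdot,\cdot)$ for the inner product of $L^2$, and often $v_x$ for $\partial_xv$. With $G(x)=\frac12e^{-|x|}$, the pressure is $\p[u]=\frac32G*u^2$. Thus $\|\partial_x\p[u]\|_r\le C\|u\|_2^2$ for $1\le r\le\infty$.

Let $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfy the usual conditions, and let $u_0$ be an $\mathcal F_0$-measurable random variable in $L^2$. The noise is $\W=A+B$. Here $A$ is an adapted process such that almost surely
\begin{equation}\label{HA}
A\in C([0,T];L^2),\qquad A_x\in L^1(0,T;L^\infty),
\end{equation}
and, for independent $\{\mathcal F_t\}$-Brownian motions $\beta_k$,
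\begin{equation}\label{HB}
B(t,x)=\sum_kg_k(x)\beta_k(t),\qquad \sigma^2:=\sum_kg_k^2\in L^1(\R).
\end{equation}
Every $L^2$-valued Wiener process has the form \eqref{HB}, see \cite{DZ}. Since $\|A\|_\infty^3\le C\|A\|_2^2\|A_x\|_\infty$, we have $A\in L^3(0,T;L^\infty)\cap L^4(\R_T)$.

As in \cite{ACC}, we work with $z=u-A$ and prescribe $z(0)=u_0$. This is $u(0)=u_0$ under the usual normalization $A(0)=0$. Then \eqref{SDP} is the case $f=-\partial_x\p[u]$ of the forced Burgers problem
\begin{equation}\label{Bu}
dz+\tfrac12\partial_x(u^2)\,dt=f\,dt+dB,\qquad u=z+A,\qquad z(0)=u_0 .
\end{equation}
We always take $f$ progressively measurable with paths in $L^1(0,T;L^2)$. For a convex $\eta$ let $\Phi'(s)=s\eta'(s)$. The entropy inequality for $\eta=\eta(z)$ and $\Phi=\Phi(z)$ is
\begin{multline}\label{ent}
\int_{\R_T}\Big\{\eta\varphi_t+(\Phi+A\eta)\varphi_x+\big[(f-uA_x)\eta'+A_x\eta+\tfrac12\sigma^2\eta''\big]\varphi\Big\}\,dtdx\\
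+\int_\R\eta(u_0)\varphi(0)\,dx+\sum_k\int_0^T(\eta'g_k,\varphi)\,d\beta_k\ge0
\end{multline}
almost surely, for every nonnegative $\varphi\in C_c^\infty([0,T)\times\R)$.

\begin{definition}\label{def}
An adapted process $z$ is an entropy solution of \eqref{Bu} if its paths are weakly continuous in $L^2$ and belong to $L^4(\R_T)$, it solves \eqref{Bu} in the sense of distributions, and \eqref{ent} holds for $\eta(s)=s^2/2$. If moreover $f=-\partial_x\p[u]$, we call $u$ a stochastic entropy solution of \eqref{SDP}.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{HA} and \eqref{HB}.
\begin{enumerate}
\item[(i)] For every $u_0$ in $L^2(\R)$, problem \eqref{SDP} has a unique stochastic entropy solution. Almost surely
\[
u\in C([0,T];L^2)\cap L^3(0,T;L^r)\qquad\text{for all }2\le r<\infty,
\]
and \eqref{ent} holds for every convex $\eta\in C^2$ with bounded $\eta''$.
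\item[(ii)] If $u_{0,n}\to u_0$ in $L^2$ in probability, then the corresponding solutions converge to $u$ in $C([0,T];L^2)$ in probability.
\item[(iii)] The solutions $z$ of the regularized problem \eqref{reg} with $f=-\partial_x\p[z+A]$ converge to $u-A$ in the same sense as $(\nu,\delta)\to0$.
\end{enumerate}
\end{theorem}

When $B=0$, the problem can be posed for each path separately. Call $u\in L^\infty(0,T;L^2)$ a \emph{Kruzhkov solution} if \eqref{ent} holds with $\sigma=0$, $f=-\partial_x\p[u]$ and
\[
\eta=|z-c|,\qquad \eta'=\operatorname{sign}(z-c),\qquad \Phi=\tfrac12\operatorname{sign}(z-c)(z^2-c^2)
\]
for all $c\in\R$. This is Definition 2.1 of \cite{ACC}. It assumes neither continuity in time nor $L^4$ integrability.

\begin{theorem}\label{path}
For every function $\W=A$ satisfying \eqref{HA} and every $u_0\in L^2(\R)$ there is exactly one Kruzhkov solution. It belongs to $C([0,T];L^2)$ and depends continuously on $u_0$ in that space. If $A$ is an adapted process, then these pathwise solutions form the adapted solution of Theorem~\ref{main}.
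\end{theorem}

In particular, under \eqref{old} the solution constructed in \cite{ACC} is unique and adapted.

\section{The regularized problem and a priori estimates}

Fix $0\le\theta\in C_c^\infty(-1,1)$ with integral one. Put $\theta_\e=\e^{-1}\theta(\cdot/\e)$, $v^\e=\theta_\e*v$ and $v^0=v$. We also use
\[
D_hv=v(\cdot+h)-v,\qquad m_\ell^\pm v(x)=\frac1\ell\int_0^\ell v(x\pm h)\,dh .
\]
Unless stated otherwise, $C$ depends only on $T$, $\theta$ and $\|\sigma\|_2$, and $C_K$ depends in addition on $K$. The letter $M$ denotes continuous local martingales starting at zero.

For $\alpha=(\nu,\delta)\in(0,1]\times[0,1]$ we consider
\begin{equation}\label{reg}
dz+\partial_x\big(\tfrac12u^2-\nu z_x\big)dt=f\,dt+dB^\delta,\qquad u=z+A,\qquad z(0)=u_0 .
\end{equation}
We denote the solution by $Z_\alpha[u_0,f]$ when $f$ is given, and by $z_\alpha[u_0]$ when $f=-\partial_x\p[u]$. Both are called regularized solutions. Their size is measured by
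\begin{align*}
\N(t)&=\sup_{s\le t}\big(\|z\|_2+\|A\|_2\big)+\int_0^t\big(\nu\|z_x\|_2^2+\|A_x\|_\infty+\|f\|_2\big)ds,\\
\Gamma(t)&=(1+\|A_x\|_\infty)(1+\|z\|_2^2+\|A\|_2^2)+\|f\|_2 .
\end{align*}
Note that $\|A\|_\infty^3\le C\Gamma$ and $\int_0^t\Gamma\le C(1+\N(t))^3$.

We assume no moments of the data, so we use a standard form of the Gronwall lemma in probability.

\begin{lemma}\label{gron}
Let $X,\gamma_1,\gamma_2\ge0$ be progressively measurable, with $X$ bounded and $\gamma_1,\gamma_2$ integrable in time almost surely. Let $X_0\ge0$ be $\mathcal F_0$-measurable. If $X(t)\le X_0+\int_0^t(\gamma_1X+\gamma_2)ds+M(t)$ for a.e.\ $t$, then for all $c,L>0$
\[
P\Big\{\operatorname*{ess\,sup}_tX>Lc\,e^{\int_0^T\gamma_1}\Big\}\le\frac1L+P\Big\{X_0+\int_0^T\gamma_2>c\Big\}.
\]
\end{lemma}

\begin{proof}
The right side $Y$ of the assumed inequality is continuous and nonnegative. The product rule gives $e^{-\int_0^t\gamma_1}Y(t)\le X_0+\int_0^t\gamma_2+\widetilde M(t)$ for a continuous local martingale $\widetilde M$. Stop when $X_0+\int_0^t\gamma_2$ first exceeds $c$. The stopped process $c+\widetilde M$ is a nonnegative supermartingale, so it exceeds $Lc$ with probability at most $1/L$.
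\end{proof}

\begin{lemma}\label{energy}
The solutions $Z_\alpha[u_0,f]$ and $z_\alpha[u_0]$ exist, are adapted, and are unique in $C([0,T];L^2)\cap L^2(0,T;H^1)$. Suppose that $u_0$, and $f$ when it is given, range over families bounded in probability in $L^2$ and $L^1(0,T;L^2)$ respectively. Then $\N(T)$ is bounded in probability, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
For $z_\alpha$ put $\Lambda=(1-\partial^2_{xx})(4-\partial^2_{xx})^{-1}$ and $f_0=0$. This is the energy operator of \cite{CK06}; it satisfies $\frac14\le\Lambda\le1$ and $\Lambda^{-1}=I+3G*$. For $Z_\alpha$ put $\Lambda=I$ and $f_0=f$. Both equations read
\[
dz+\tfrac12\Lambda^{-1}\partial_x(u^2)\,dt=(\nu z_{xx}+f_0)\,dt+dB^\delta .
\]
The solution of the linear part lies in $C([0,T];L^2)\cap L^2(0,T;H^1)\subset L^4(\R_T)$. The operator $\partial_xe^{\nu t\partial^2_{xx}}$ maps $L^1$ to $L^2$ and to $L^4$, with norms $C_\nu t^{-3/4}$ and $C_\nu t^{-7/8}$. By the first bound, Picard iteration gives a unique maximal adapted solution, continuous in $L^2$. By the second, $u$ is in $L^4$ in space and time before the maximal time. Thus $\partial_x(u^2)\in L^2_tH^{-1}$, and so $z\in L^2_tH^1$. The It\^o formula gives
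\begin{multline*}
d(z,\Lambda z)+2\nu(z_x,\Lambda z_x)\,dt\\
=\Big[-\int_\R A_x(z^2+2Az)\,dx+2(z,f_0)+\sum_k(g_k^\delta,\Lambda g_k^\delta)\Big]dt+dM .
\end{multline*}
The bracket is at most $C(\|A_x\|_\infty+\|f_0\|_2)(1+\|z\|_2^2+\|A\|_2^2)+\|\sigma\|_2^2$. Apply Lemma~\ref{gron} to $\|z\|_2^2+\nu\int_0^t\|z_x\|_2^2$, stopped when $\|z\|_2$ reaches $j$. The resulting bound does not depend on $j$. This excludes blow-up and proves the estimate.
\end{proof}

\subsection{Uniform estimates}

Put $\Omega_K=\{\N(T)\le K\}$ and
\[
\Delta_\ell(z)^2=\sup_{t\le T}\frac1\ell\int_0^\ell\|(D_hz(t))_+\|_2^2\,dh,\qquad s_\ell=\sup_{0<h\le\ell}\sum_k\|D_hg_k\|_2^2 .
\]
By dominated convergence, $s_\ell\to0$ as $\ell\to0$.

\begin{lemma}\label{besov}
Every regularized solution satisfies, for $h>0$ and $3\le r<\infty$,
\begin{equation}\label{B3}
\EE\Big[1_{\Omega_K}\int_0^T\|D_hz\|_3^3\,dt\Big]\le C_Kh,\qquad
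\EE\Big[1_{\Omega_K}\int_0^T\|z\|_r^3\,dt\Big]\le C_Kr^3 .
\end{equation}
Moreover, for a local martingale $M$ with $\langle M\rangle_T\le C\N(T)^2s_\ell$,
\begin{equation}\label{one}
\Delta_\ell(z)^2\le\sup_{0<h\le\ell}\|D_hu_0\|_2^2+Ts_\ell+C\int_0^T\Gamma\sup_{0<h\le\ell}\|D_hz\|_2\,dt+\sup_t|M| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be smooth with $\eta(0)=\eta'(0)=0$ and $|\eta''|\le2$. Define $H$ by $H'(s)=s\eta'(s)-\eta(s)$, $H(0)=0$, and put $v=D_hz$. We have
\[
D_h(uz_x)=(v+D_hA)\,\partial_hv+uv_x,\qquad u_x=\partial_hv-v_x+A_x .
\]
An integration by parts in $x$ therefore yields
\[
\int_\R\eta'(v)D_h(uz_x)\,dx=\partial_h\int_\R\big(H(v)+\eta(v)D_hA\big)dx-\int_\R\big(A_x+A_x(\cdot+h)\big)\eta(v)\,dx .
\]
Apply the It\^o formula to $\int\eta(v)\,dx$ and integrate over $0<h<\ell$. This gives
\begin{multline}\label{KHM}
\Big[\int_0^\ell\!\!\int_\R\eta(D_hz)\,dxdh\Big]_0^t+\int_0^t\!\!\int_\R\big(H(D_\ell z)+\eta(D_\ell z)D_\ell A\big)dxds\\
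=\int_0^\ell\!\!\int_0^t\!\!\int_\R I_h\,dxdsdh+\sum_k\int_0^t\!\!\int_0^\ell(\eta'(D_hz),D_hg_k^\delta)\,dh\,d\beta_k,
\end{multline}
where
\[
I_h=\big(A_x+A_x(\cdot+h)\big)\eta(v)+\eta'(v)D_h(f-uA_x)+\eta''(v)\Big(\frac12\sum_k(D_hg_k^\delta)^2-\nu v_x^2\Big).
\]
The first two terms of $I_h$ have integral at most $C\Gamma\|D_hz\|_2$ in absolute value. Also $|D_\ell A|\le\ell\|A_x\|_\infty$.

First let $\eta$ approximate $s|s|$, so that $H$ approximates $|s|^3/3$. Stop when $\N$ first exceeds $K$. The stochastic integral then has mean zero, and every other term in \eqref{KHM}, apart from the one with $H$, is bounded by $C_K\ell$. This proves the first estimate in \eqref{B3}.

Next let $\eta\ge0$ be convex and approximate $s_+^2$, with $\eta=0$ on $(-\infty,0]$. Then $H\ge0$, and the viscous term is nonpositive. Dividing \eqref{KHM} by $\ell$ gives \eqref{one}.

Finally, $m^+_{2\ell}z-m^+_\ell z=\frac12m_\ell^+D_\ell z$. Summing over $\ell=2^{-j}$ and using Young's inequality, we get
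\[
\|z\|_r\le\|z\|_2+\sum_{j\ge1}2^{-j/r}\,2^{j/3}\|D_{2^{-j}}z\|_3 .
\]
Since $\sum_j2^{-j/r}\le Cr$, Minkowski's inequality in $L^3(\Omega_K\times(0,T))$ gives the second estimate in \eqref{B3}.
\end{proof}

Because $\|z\|_4^4\le\|z\|_2\|z\|_6^3$, the families of Lemma~\ref{energy} are also bounded in probability in $L^4(\R_T)$.

\begin{lemma}\label{tail}
Let $u_{0,n}$ converge in $L^2$ in probability, and let $z_n=z_{\alpha_n}[u_{0,n}]$. Then $\sup_t\int_{|x|>L}z_n^2\,dx\to0$ in probability as $L\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
For $L\ge4$ let $\chi=(x^2+L)/(x^2+L^2)$. Then $0<\chi\le1$, $|\chi'|\le L^{-1/2}\chi$, and $\chi\ge\frac12$ for $|x|\ge L$. Also $\chi\to0$ pointwise as $L\to\infty$. Omit the index $n$. Since $\chi(x)\le e^{|x-y|/2}\chi(y)$, Young's inequality gives
\[
\|\chi^{1/2}f\|_2\le C\|\chi^{1/2}u^2\|_1\le C\|u\|_2\|\chi^{1/2}u\|_2 .
\]
The It\^o formula for $X=\int\chi z^2dx$ shows that the hypothesis of Lemma~\ref{gron} holds with
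\begin{gather*}
X_0=\int\chi u_0^2\,dx,\qquad\gamma_1=C\big(1+\|A\|_\infty+\|A_x\|_\infty+\|u\|_2\big),\\
\gamma_2=L^{-1/2}\|z\|_3^3+\gamma_1\int\chi A^2dx+C\int\chi\sigma^2dx .
\end{gather*}
By Lemmas~\ref{energy} and \ref{besov}, $\int_0^T\gamma_1$ is bounded in probability and $X_0+\int_0^T\gamma_2\to0$ in probability, uniformly in $n$.
\end{proof}

\section{Limit transition by the comparison method}

Let $\rho(x)=1/\cosh(x/2)$. Then $e^{-|x|/2}\le\rho\le1$, $|\rho'|\le\rho/2$ and $|\rho''|\le\rho$. Put $\HH=L^2(\R_T;\rho\,dtdx)$.

\subsection{Comparison for the forced Burgers equation}

Let $z_1,z_2$ have the same data $u_0,f$. Each $z_i$ is either $Z_{(\nu_i,\delta_i)}[u_0,f]$ or an entropy solution of \eqref{Bu}. In the latter case we set $\nu_i=\delta_i=0$. Fix $\e\in(0,1]$ with $\nu_i\le\e^3$ and $\delta_i\le\e$, and put $u_i=z_i+A$.

Define $\Theta_\e(x)=\int_{-\infty}^x\theta_\e-1_{\{x>0\}}$ and $\Theta_0=0$. Then $|\Theta_\e|\le1_{[-\e,\e]}$ and $\partial_x(\Theta_\e*v)=v^\e-v$. Set
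\begin{align*}
V(t)&=-\int_0^t\big(\tfrac12u_1^2-\tfrac12u_2^2-\nu_1\partial_xz_1+\nu_2\partial_xz_2\big)ds+(\Theta_{\delta_1}-\Theta_{\delta_2})*B(t),\\
E&=V+\Theta_\e*z_1 .
\end{align*}
We have $V\in C([0,T];L^2)$ and $V_x=z_1-z_2$. Hence $V$ is bounded and continuous, $E$ is bounded, and $E_x=z_1^\e-z_2$. The martingale part of $E$ is $\sum_k\xi_k\beta_k$, where
\[
\xi_k=(\Theta_{\delta_1}-\Theta_{\delta_2})*g_k+\Theta_\e*g_k^{\delta_1},\qquad \xi_k'=(g_k^{\delta_1})^\e-g_k^{\delta_2}.
\]
Regard $\xi=(\xi_k)$ as an $\ell^2$-valued function. The Cauchy-Schwarz inequality gives $|\xi(x)|^2\le C\e\int_{x-2\e}^{x+2\e}\sigma^2$. Consequently there is a function $\varpi(\e)\ge\e$, depending only on $B$ and $\theta$, such that
\begin{equation}\label{xi}
\e^{-1}\|\xi\|_\infty^2+\|\xi'\|_2^2\le\varpi(\e),\qquad \varpi(\e)\to0\quad\text{as }\e\to0 .
\end{equation}
This is the only smallness of the noise that we need.

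We measure oscillation at scale $\e$ by
\[
O_\e(v)^2=\e^{-2}\sup_x\iint_{[x-\e,x+\e]^2}|v(y)-v(y')|^2dydy' .
\]
Directly, and by Jensen's inequality,
\begin{equation}\label{osc}
O_\e(v)^2\le C\e^{-1}\|v\|_2^2,\qquad O_\e(v)^3\le C\e^{-2}\int_0^{2\e}\|D_hv\|_3^3\,dh .
\end{equation}

\begin{lemma}\label{key}
Let $0<\kappa\le1$, $\lambda\e\ge1$, $\lambda\kappa\ge2$ and $3\nu_2\lambda\le1$. Put
\[
\phi=\rho\,e^{\lambda E},\qquad F(t)=\int_\R\phi\,\big(\kappa^2+\tfrac12E_x^2\big)dx .
\]
Then $\|\phi\|_\infty\le2\lambda F/\kappa$ and, for a.e.\ $t$,
\begin{equation}\label{F}
F(t)\le F(0)+\lambda\int_0^t\mu F\,ds+M(t),
\end{equation}
where, with $\Gamma$ computed for $z_1$,
\[
\mu=C\Big(\kappa^2+\frac{O_\e(z_1)^2+\Gamma}{\kappa\lambda\e}+\Big(\frac\e\kappa\Big)^{1/2}\Gamma+\lambda\|\xi\|_\infty^2+\frac{\|\xi'\|_2^2}{\kappa}\Big).
\]
\end{lemma}

\begin{proof}
Write
\[
a=z_1^\e,\quad b=a+A,\quad w=a-z_2=E_x,\quad e=\kappa^2+\tfrac12w^2,\quad \zeta=\rho'/\rho,\quad\nu=\nu_2 .
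\]
Then $|w|\le e/\kappa$ and $\phi_x=(\lambda w+\zeta)\phi$. It follows that
\[
\|\phi\|_\infty\le\|\phi_x\|_1\le(\lambda/\kappa+1/\kappa^2)F\le2\lambda F/\kappa .
\]

\emph{Step 1: the mollified equation.} The function $a$ satisfies
\[
da+\partial_x\big(\tfrac12b^2+R-\nu a_x\big)dt=f\,dt+d(B^{\delta_1})^\e,
\]
where $R=Q+S$ and
\begin{align*}
Q&=\tfrac12\big((u_1^2)^\e-(u_1^\e)^2\big)=\tfrac14\iint\theta_\e(x-y)\theta_\e(x-y')\,|u_1(y)-u_1(y')|^2dydy',\\
S&=\tfrac12(A^\e-A)(2a+A^\e+A)+(\nu_2-\nu_1)a_x-\Theta_\e*f .
\end{align*}
Thus $Q\ge0$ and $\|Q_x\|_\infty\le C\e^{-1}O_\e(u_1)^2$. Since $\int\theta_\e'=0$, we also have $\|a_x\|_\infty\le C\e^{-1}O_\e(z_1)$. Using $O_\e(A)\le C\|A\|_\infty$ and $\|a\|_\infty\le C\e^{-1/2}\|z_1\|_2$, we obtain
\begin{equation}\label{Q}
1+\|b\|_\infty+\|b_x\|_\infty+\|Q_x\|_\infty\le C\e^{-1}\big(O_\e(z_1)^2+\Gamma\big).
\end{equation}
For $S$ we use $\|A^\e-A\|_\infty\le\e\|A_x\|_\infty$, $\|A^\e-A\|_2\le2\|A\|_2$ and $\|\partial_x^ja\|_2\le C\e^{-j}\|z_1\|_2$. They give
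\begin{equation}\label{S}
\|S\|_2\le C\e\Gamma,\qquad\|S_x\|_2\le C\Gamma,\qquad\text{and hence}\qquad\|S\|_\infty\le C\e^{1/2}\Gamma .
\end{equation}

\emph{Step 2: the equations for $E$ and $e$.} Since $u_2=b-w$, the definition of $E$ gives
\begin{equation}\label{E}
dE=-\big(bw-\tfrac12w^2+R-\nu w_x\big)dt+\sum_k\xi_k\,d\beta_k .
\end{equation}
Next expand $\frac12w^2=\frac12z_2^2-az_2+\frac12a^2$. For the first term use \eqref{ent}, or the It\^o formula if $\nu>0$. For the other two use the It\^o product rule, which applies because $a$ is smooth in $x$. The result is the relative entropy inequality
\begin{multline}\label{rel}
de+\Big[\partial_x\big(be-\tfrac13w^3\big)+b_x(e-2\kappa^2)+wR_x\Big]dt\\
\le\Big[\nu(e_{xx}-w_x^2)+\tfrac12|\xi'|^2\Big]dt+w\sum_k\xi_k'\,d\beta_k .
\end{multline}
It holds in the same sense as \eqref{ent}, with initial value $\kappa^2+\frac12(u_0^\e-u_0)^2$.

We may test \eqref{rel} with $\phi$. Indeed, mollify \eqref{rel} in $x$. For fixed $x$, the mollified $e$ then agrees for a.e.\ $t$ with the It\^o process given by the mollified terms, minus a nonnegative, nondecreasing, right-continuous adapted process. By \eqref{E}, $\phi(\cdot,x)$ is a positive continuous semimartingale for a.e.\ $x$. Apply the product rule, discard the monotone term, integrate in $x$, and move the derivative of the flux onto $\phi$. On each path $\phi/\rho$ is bounded, $w,b\in L^4(\R_T)$, $w\in L^\infty(0,T;L^2)$ and $\nu w_x\in L^2(\R_T)$. Together with \eqref{Q} and \eqref{S}, these facts let us remove the mollification: the drift terms converge pathwise and the stochastic integrals converge in probability.

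The two terms $\pm\lambda bwe$ cancel, and we obtain for a.e.\ $t$
\[
F(t)\le F(0)+\int_0^t\!\!\int_\R\phi\,(I_1+I_2+I_3)\,dxds+M(t),
\]
with
\begin{align*}
I_1&=\lambda\big(\tfrac12w^2e-\tfrac13w^4\big)-\tfrac13\zeta w^3+\nu\big[(\lambda e-\lambda w^2-\zeta w)w_x-w_x^2\big],\\
I_2&=-\lambda eR+\zeta be-b_x(e-2\kappa^2)-wR_x,\\
I_3&=\tfrac12|\xi'|^2+\lambda w\,\xi\cdot\xi'+\tfrac12\lambda^2|\xi|^2e .
\end{align*}

\emph{Step 3: estimates.} Substituting $w^2=2(e-\kappa^2)$ gives
\[
\tfrac12w^2e-\tfrac13w^4=-\tfrac13e^2+\tfrac53\kappa^2e-\tfrac43\kappa^4 .
\]
The negative term $-\lambda e^2/3$ absorbs the other superquadratic terms of $I_1$. First, $|\zeta w^3|/3\le e^2/(3\kappa)\le\lambda e^2/6$. Second, since $|e-w^2|\le e$, the viscous term is at most
\[
\tfrac\nu4\big(\lambda e+\tfrac12|w|\big)^2\le\tfrac16\lambda e^2+e .
\]
Hence $I_1\le(2\lambda\kappa^2+1)e$.

In $I_2$ we use $Q\ge0$ and $|e-2\kappa^2|\le e$. This gives
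\[
I_2\le\big(\lambda\|S\|_\infty+\|b\|_\infty+\|b_x\|_\infty+\kappa^{-1}\|Q_x\|_\infty\big)e+|wS_x| ,
\]
and the last term satisfies
\[
\int\phi|wS_x|\,dx\le\|\phi\|_\infty^{1/2}(2F)^{1/2}\|S_x\|_2\le C\lambda(\e/\kappa)^{1/2}\Gamma F .
\]
Finally $I_3\le|\xi'|^2+\frac32\lambda^2|\xi|^2e$, and $\int\phi|\xi'|^2dx\le2\lambda\kappa^{-1}\|\xi'\|_2^2F$. With \eqref{Q} and \eqref{S}, these bounds prove \eqref{F}.
\end{proof}

\begin{lemma}\label{burg}
The following convergences hold in $\HH$ in probability.
\begin{enumerate}
\item[(a)] If $u_{0,n}$ and $f_n$ are bounded in probability in $L^2$ and $L^1(0,T;L^2)$ respectively, and $\alpha_n,\alpha_n'\to0$, then $Z_{\alpha_n}[u_{0,n},f_n]-Z_{\alpha_n'}[u_{0,n},f_n]\to0$.
\item[(b)] If $z$ is an entropy solution of \eqref{Bu}, then $Z_{(\e^3,\e)}[u_0,f]\to z$ as $\e\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), choose $\e=\e_n\to0$ with $\nu_i\le\e^3$ and $\delta_i\le\e$. In both cases let $z_1,z_2$ be the two solutions, in either order. We claim that $\lambda$ and $\kappa$ can be chosen so that $\int_0^T\mu\,dt\to0$ in probability. Note that $\int_0^T\Gamma\,dt$ is bounded in probability.

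If $z_1$ is a regularized solution, then $\int_0^TO_\e(z_1)^2dt$ is bounded in probability, by \eqref{B3} and \eqref{osc}. Take $\lambda=\e^{-1}\varpi(\e)^{-1/2}$ and $\kappa=\varpi(\e)^{1/4}$. Then \eqref{xi} gives
\[
\mu\le C\varpi(\e)^{1/4}\big(O_\e(z_1)^2+\Gamma\big).
\]
If $z_1$ is the entropy solution in (b), then $\delta_1=0$ and $\delta_2=\e$, so $\xi=0$. Take $\lambda=\e^{-5/2}$ and $\kappa=\e^{1/4}$. The first bound in \eqref{osc} gives $\mu\le C\e^{1/4}\Gamma$. Both choices satisfy the hypotheses of Lemma~\ref{key} for small $\e$, and the claim follows.

Fix $\gamma>0$. Since $\|E(0)\|_\infty\le C\e^{1/2}\|u_0\|_2$, we have $P\{F(0)>e^{\lambda\gamma}\}\to0$. Apply Lemma~\ref{gron} to \eqref{F} with $c=L=e^{\lambda\gamma}$, and use $\phi\le2\lambda F/\kappa\le\lambda^2F$. With probability tending to one,
\[
E(t,x)\le2\gamma+\int_0^T\mu\,ds+\frac{2\log\lambda+|x|}{\lambda}\qquad\text{a.e.\ in }\R_T .
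\]
Moreover $|E-V|\le C\e^{1/2}\|z_1\|_2$, and exchanging $z_1$ and $z_2$ changes the sign of $V$. We conclude that $\sup_{t,x}|V|/(1+|x|)\to0$ in probability.

For fixed $\ell>0$ it follows that $(z_1-z_2)^\ell=\theta_\ell'*V\to0$ in $\HH$. It remains to note that $\|z_i-z_i^\ell\|_\HH\le C\|z_i-z_i^\ell\|_{L^3(\R_T)}$ tends to zero in probability as $\ell\to0$, uniformly in $\e$. For regularized solutions this follows from \eqref{B3}. For the entropy solution it holds because $z$ is fixed and belongs to $L^3(\R_T)$.
\end{proof}

\subsection{Stability of the nonlocal problem}

\begin{lemma}\label{stab}
Let $z_n=z_{\alpha_n}[u_{0,n}]$, where $\alpha_n\to0$ and $u_{0,n}\to u_0$ in $L^2$ in probability. Assume one of the following.
\begin{enumerate}
\item[(a)] $\tilde z_n=z_{\tilde\alpha_n}[\tilde u_{0,n}]$ is a second sequence with the same properties.
\item[(b)] $\alpha_n=(n^{-3},n^{-1})$ and $\tilde z_n=\tilde u-A$, where $\tilde u$ is a stochastic entropy solution of \eqref{SDP} with initial value $\tilde u_{0,n}=u_0$.
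\end{enumerate}
Then $z_n-\tilde z_n\to0$ in $\HH$ in probability.
\end{lemma}

\begin{proof}
Let $f_n=-\partial_x\p[z_n+A]$ and $\tilde f_n=-\partial_x\p[\tilde z_n+A]$, and put $y_n=Z_{\alpha_n}[\tilde u_{0,n},\tilde f_n]$. By Lemma~\ref{burg}, $y_n-\tilde z_n\to0$ in $\HH$ in probability. The noise cancels in the equation for $w=z_n-y_n$:
\[
w_t+\tfrac12\partial_x\big(w(z_n+y_n+2A)\big)=\nu_nw_{xx}+f_n-\tilde f_n .
\]
Put $U=1+|z_n|+|y_n|+|A|$. Testing with $\rho$ times smooth approximations of $\operatorname{sign}w$ gives
\[
\frac d{dt}\int\rho|w|\,dx\le C\int\rho|w|U\,dx+\int\rho|f_n-\tilde f_n|\,dx .
\]
Since $|G'|*\rho\le C\rho$, the last integral is at most
\[
C\int\rho|w|U\,dx+C\int\rho\,|y_n-\tilde z_n|\,|y_n+\tilde z_n+2A|\,dx .
\]
The time integral of the second term tends to zero in probability. Hence
\[
\int\rho|w(t)|\,dx\le Y(t):=d_n+C\int_0^t\!\!\int\rho|w|U\,dxds,
\]
where $d_n>0$ and $d_n\to0$ in probability.

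Now let $\Omega_K$ be the event that $\N(T)\le K$ for both $z_n$ and $y_n$. For $r\ge2$, H\"older's inequality gives
\[
\int\rho|w|U\,dx\le Y^{1-1/r}\|w\|_2^{1/r}\|U\|_{L^{2r}(\rho\,dx)} .
\]
Therefore on $\Omega_K$
\[
\frac d{dt}Y^{1/r}\le\gamma_r:=\frac{C_K}r\|U\|_{L^{2r}(\rho\,dx)},\qquad\text{and}\qquad\EE\Big[1_{\Omega_K}\int_0^T\gamma_r^3\,dt\Big]\le C_K .
\]
The second bound follows from \eqref{B3} and is uniform in $r$ and $n$.

Put $\ell_j=2^{-2^j}$ and fix integers $J,m\ge1$. Suppose that $d_n<\ell_{J+m}$ and $Y(T)>\ell_J$. Then $Y$ rises from $\ell_{j+1}$ to $\ell_j$ on non-overlapping intervals $T_j$, for $J\le j<J+m$. On $T_j$ the function $Y^{2^{-j}}$ rises from $1/4$ to $1/2$. Thus on $\Omega_K$
\[
\frac m4\le\sum_j|T_j|^{2/3}\|\gamma_{2^j}\|_{L^3(0,T)}\le T^{2/3}\Big(\sum_{j=J}^{J+m-1}\int_0^T\gamma_{2^j}^3\,dt\Big)^{1/3}.
\]
By Markov's inequality,
\[
P\{Y(T)>\ell_J\}\le P(\Omega_K^c)+P\{d_n\ge\ell_{J+m}\}+C_Km^{-2}.
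\]
Let $n$, $m$ and $K$ tend to infinity, in this order. We find that $Y(T)\to0$ in probability. Since $w$ is bounded in probability in $L^3(\R_T)$, interpolation shows that $w\to0$ in $\HH$ in probability.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z_n=z_{\alpha_n}[u_{0,n}]$ be as in Lemma~\ref{stab}. All bounds and limits below are in probability. Lemma~\ref{stab}(a), applied to pairs of subsequences, and Lemma~\ref{tail} show that $z_n$ converges in $L^2(\R_T)$ to some $z\in L^\infty(0,T;L^2)$.

\emph{Step 1: convergence in $C([0,T];L^2)$.} On $\Omega_K$ we have $\Gamma\le C_K(1+\|A_x\|_\infty)$, and always $\|D_hz_n\|_2\le2\|z_n-z\|_2+\|D_hz\|_2$. So \eqref{one} and dominated convergence give
\begin{equation}\label{De}
\lim_{\ell\to0}\limsup_{n\to\infty}P\{\Delta_\ell(z_n)>\gamma\}=0\qquad\text{for all }\gamma>0 .
\end{equation}
At every time, the positive parts of $z_n-m_\ell^-z_n$ and $m_\ell^+z_n-z_n$ have $L^2$ norm at most $\Delta_\ell(z_n)$. Also $|\int\rho(v-m_\ell^-v)\,dx|\le C\ell\|v\|_2$ and $\|m_\ell^\pm v\|_\infty\le\ell^{-1/2}\|v\|_2$ for $v\in L^2$. Hence
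\begin{gather}
\int\rho\,|z_n-m_\ell^-z_n|\,dx\le C\big(\Delta_\ell(z_n)+\ell\|z_n\|_2\big),\label{c1}\\
\big\|\big(|z_n|-\ell^{-1/2}\|z_n\|_2\big)_+\big\|_2\le2\Delta_\ell(z_n).\label{c2}
\end{gather}
Let $w=z_n-z_m$, with $n,m\to\infty$. Since $(z_n+A)^2$ converges in $L^1(\R_T)$, equation \eqref{reg} gives $\sup_t|(w,\psi)|\to0$ for each $\psi\in C_c^\infty(\R)$. The operator $m_\ell^-:L^2\to L^1(\rho\,dx)$ is compact, so $\sup_t\int\rho|m_\ell^-w|\,dx\to0$. By \eqref{De} and \eqref{c1}, we obtain $\sup_t\int\rho|w|\,dx\to0$.

When $\|z_n\|_2,\|z_m\|_2\le K$, the bound $w^2\le|w|(|z_n|+|z_m|)$ and \eqref{c2} give
\[
\int\rho w^2dx\le2K\ell^{-1/2}\int\rho|w|\,dx+4K\big(\Delta_\ell(z_n)+\Delta_\ell(z_m)\big).
\]
With \eqref{De} and Lemma~\ref{tail}, this shows that $z_n\to z$ in $C([0,T];L^2)$.

\emph{Step 2: existence.} The limit $z$ is adapted. By \eqref{B3} and lower semicontinuity, it belongs almost surely to $L^4(\R_T)$ and to $L^3(0,T;L^r)$ for $2\le r<\infty$. By interpolation, $z_n\to z$ in $L^3(\R_T)$.

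Let $\eta\in C^2$ be convex with bounded $\eta''$. By the It\^o formula, $z_n$ satisfies \eqref{ent} with $g_k^{\delta_n}$ in place of $g_k$, and with the additional term $\nu_n\int\eta(z_n)\varphi_{xx}$. This term tends to zero. We have $\sum_k\|g_k^{\delta_n}-g_k\|_2^2\to0$, and $\eta'$, $\eta$, $\Phi$ have at most linear, quadratic and cubic growth. So every other term converges, as does every term of the equation. Thus $u=z+A$ is a stochastic entropy solution with the properties in (i).

\emph{Step 3: uniqueness and continuity.} By Lemma~\ref{stab}(b), every stochastic entropy solution with initial value $u_0$ is the limit of $z_{(n^{-3},n^{-1})}[u_0]+A$. This proves uniqueness. Steps 1 and 2 then prove (iii).

For (ii), use (iii) to choose $\alpha_n\to0$ such that $z_{\alpha_n}[u_{0,n}]+A$ is within $1/n$ in $C([0,T];L^2)$ of the solution with initial value $u_{0,n}$, with probability at least $1-1/n$. By Steps 1 and 2 and uniqueness, these approximations converge to $u$.
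\end{proof}

\subsection{Kruzhkov solutions}

It remains to show that Kruzhkov solutions satisfy Definition~\ref{def}. The point is an $L^4$ bound, which we obtain in the manner of Lions, Perthame and Tadmor \cite{LPT}.

\begin{proof}[Proof of Theorem~\ref{path}]
Apply Theorem~\ref{main} with $B=0$ and deterministic data. Take $\eta(s)=((s-c)^2+\gamma)^{1/2}$ in \eqref{ent} and let $\gamma\to0$. This shows that its solution is a Kruzhkov solution.

Conversely, let $u=z+A$ be a Kruzhkov solution. In this proof $C$ may depend on $u$ and on the data. Letting $c\to\pm\infty$, we obtain \eqref{Bu} in the sense of distributions. In particular $z$ has a weakly continuous representative with $z(0)=u_0$, and \eqref{ent} holds for $(z-c)_+$. Integrate over $0<c<L$. With $m=\min(z_+,L)$, we obtain \eqref{ent} for
\[
\eta_L=\int_0^m(z-c)\,dc\le\tfrac12z^2,\qquad \Phi_L=\tfrac12\int_0^m(z^2-c^2)\,dc\le\tfrac12mz^2 .
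\]
Both functions are nonnegative. The square bracket in \eqref{ent} is bounded in $L^1(\R_T)$, uniformly in $L$, and a decreasing cutoff near $t=T$ contributes a term of the right sign. Thus
\begin{equation}\label{star}
-\int_{\R_T}\big\{\eta_L\varphi_t+(\Phi_L+A\eta_L)\varphi_x\big\}\,dtdx\le C\sup\varphi
\end{equation}
for all nonnegative $\varphi\in C_c^\infty([0,T]\times\R)$, with $C$ independent of $L$.

For fixed $L$ the flux $\Phi_L+A\eta_L$ is integrable. We may therefore take a nonincreasing $\varphi=\varphi(x)\ge0$ with $\varphi'\in C_c^\infty(\R)$. As $L\to\infty$ we get $\int z_+^3|\varphi'|\,dtdx<\infty$. The problem is invariant under $(z,A)(t,x)\mapsto-(z,A)(t,-x)$, so the same holds for $z_-$. Hence $z\in L^3_{loc}([0,T]\times\R)$.

Now let $J=-G'*z$, which is bounded. The equation gives
\[
J_x=z-G*z,\qquad J_t=-\tfrac12u^2+\tfrac12G*u^2-G'*f,
\]
and all the convolutions here are bounded. Take $\varphi=(\sup J-J)\chi(x/n)$ in \eqref{star}, where $\chi$ is a standard cutoff. This is allowed by mollification, since locally $J_x,\eta_L\in L^3$ and $J_t,\Phi_L,A\eta_L\in L^{3/2}$. We have
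\[
z\Phi_L-\tfrac12z^2\eta_L=\tfrac z2\int_0^mc(z-c)\,dc\ge\tfrac1{12}m^2z^2 .
\]
It follows that
\[
\eta_LJ_t+(\Phi_L+A\eta_L)J_x\ge\tfrac1{12}m^2z^2-Cmz^2-C(1+A^2)z^2\ge\tfrac1{24}m^2z^2-C(1+A^2)z^2 .
\]
The last term is integrable on $\R_T$, and the term containing $\chi'$ vanishes as $n\to\infty$. So $\int m^2z^2\,dtdx\le C$ uniformly in $L$. Therefore $z_+\in L^4(\R_T)$, and by symmetry $z\in L^4(\R_T)$.

We can now let $L\to\infty$ in \eqref{ent} and add the symmetric inequality. This gives \eqref{ent} for $\eta(s)=s^2/2$. Thus $u$ satisfies Definition~\ref{def}, and Theorem~\ref{main} gives uniqueness and continuous dependence.

Finally, if $A$ is random and $B=0$, then almost every path of the solution in Theorem~\ref{main} satisfies Definition~\ref{def} for the corresponding deterministic data. It is therefore the Kruzhkov solution for that path.
\end{proof}

\begin{remark}
The hypotheses on $u_0$ and $B$ are those that a finite-energy theory requires. A solution in $L^\infty(0,T;L^2)$ is weakly continuous, so its initial value lies in $L^2$. The It\^o correction in the energy inequality has finite mass exactly when $\sigma\in L^2$. We do not treat data of infinite energy, nor the multiplicative noise of \cite{CC}.
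\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ACC} L. K. Arruda, N. V. Chemetov, F. Cipriano, Well-posedness of the stochastic Degasperis-Procesi equation, arXiv:2409.00548.
\bibitem{BN} A. Bressan, K. T. Nguyen, Global existence of weak solutions for the Burgers-Hilbert equation, SIAM J. Math. Anal. 46 (2014).
\bibitem{CC} N. V. Chemetov, F. Cipriano, Weak solution for stochastic Degasperis-Procesi equation, arXiv:2409.02723.
\bibitem{CG} Y. Chen, H. Gao, Global existence for the stochastic Degasperis-Procesi equation, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{CK06} G. M. Coclite, K. H. Karlsen, On the well-posedness of the Degasperis-Procesi equation, J. Funct. Anal. 233 (2006).
\bibitem{CK07} G. M. Coclite, K. H. Karlsen, On the uniqueness of discontinuous solutions to the Degasperis-Procesi equation, J. Differential Equations 234 (2007).
\bibitem{CKK} G. M. Coclite, K. H. Karlsen, Y.-S. Kwon, Initial-boundary value problems for conservation laws with source terms and the Degasperis-Procesi equation, J. Funct. Anal. 257 (2009).
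\bibitem{DZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, Cambridge University Press, 1992.
\bibitem{DV} A. Debussche, J. Vovelle, Scalar conservation laws with stochastic forcing, J. Funct. Anal. 259 (2010).
\bibitem{DHH} A. Degasperis, D. D. Holm, A. N. W. Hone, A new integrable equation with peakon solutions, Theoret. and Math. Phys. 133 (2002).
\bibitem{DP} A. Degasperis, M. Procesi, Asymptotic integrability, in: Symmetry and Perturbation Theory, World Scientific, 1999.
\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, Minimal entropy conditions for Burgers equation, Quart. Appl. Math. 62 (2004).
\bibitem{EKMS} W. E, K. Khanin, A. Mazel, Ya. Sinai, Invariant measures for Burgers equation with stochastic forcing, Ann. of Math. 151 (2000).
\bibitem{FN} E. Ftaka, K. T. Nguyen, On scalar nonlinear balance laws with singular nonlocal sources, arXiv:2605.17422.
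\bibitem{GJO} M. Goldman, M. Josien, F. Otto, New bounds for the inhomogenous Burgers and the Kuramoto-Sivashinsky equations, arXiv:1503.06059.
\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013).
\bibitem{LO} X. Lamy, F. Otto, On the regularity of weak solutions to Burgers equation with finite entropy production, arXiv:1704.07633.
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, J. Amer. Math. Soc. 7 (1994).
\bibitem{L} H. Lundmark, Formation and dynamics of shock waves in the Degasperis-Procesi equation, J. Nonlinear Sci. 17 (2007).
\bibitem{Pa} E. Yu. Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, Math. Notes 55 (1994).
\bibitem{Yin} Z. Yin, On the Cauchy problem for an integrable equation with peakon solutions, Illinois J. Math. 47 (2003).
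\bibitem{Yu} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963).
\end{thebibliography}
\end{document}
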